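\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\def\qA{{\boldsymbol A}} \def\qH{{\boldsymbol H}}
\def\oA{\bar{\boldsymbol A}} \def\oH{\bar{\boldsymbol H}}
\def\gR{\mathfrak r} \def\aK{\Bbbk}
\def\La{\Lambda} \def\Ga{\Gamma}
\def\cD{\mathscr D} \def\cC{\mathscr C}
\def\rH{\mathrm H} \def\rZ{\mathrm Z} \def\rB{\mathrm B}
\def\bT{\mathbf T}
\def\bac{Backstr\"om }
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\md}{\mbox{-}\mathrm{mod}}
\newcommand{\Md}{\mbox{-}\mathrm{Mod}}
\newcommand{\pto}{\stackrel{+}{\to}}
\newcommand{\Lt}{\otimes^{\mathsf L}}
\DeclareMathOperator{\Hom}{Hom}
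\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gdim}{l.gl.dim}
\DeclareMathOperator{\ddim}{der.dim}

\begin{document}

\title{Derived dimensions of Backstr\"om pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\qH\supseteq\qA$ be a left noetherian \bac pair. We prove that $\ddim\qA$ equals $\ddim\qH$ or $\ddim\qH+1$, and that the second case occurs for every finite value of $\ddim\qH$. On the other hand, $\ddim\qA\le\max(1,\gdim\qH)$, and if $\qH$ is a triangular Artin algebra, it can be replaced in this bound by any derived equivalent algebra. We deduce that \bac rings, as well as piecewise \bac algebras and orders, have derived dimension at most $1$. This replaces Drozd's bound $2$ by the optimal one.
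\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Two semiperfect rings $\qH\supseteq\qA$ with the same radical form a \emph{\bac pair}. Following Drozd \cite{Dr}, one calls $\qA$ a \emph{\bac ring} if $\qH$ can be chosen left hereditary, and a \emph{piecewise \bac ring} if $\qH$ can be chosen derived equivalent to a left hereditary ring. The model examples are the orders of Ringel and Roggenkamp \cite{RR}. Pairs of algebras with a common radical were used in \cite{EHIS} to bound the representation dimension. Burban and Drozd described complexes over a nodal ring by gluing complexes over $\qH$ with semisimple ones \cite{BD1}, and proved that gentle and skewed-gentle algebras have derived dimension at most $1$ in the sense of Rouquier \cite{BD2,Ro}. The general result is due to Drozd \cite[Cor.\,4.2]{Dr}:
\[
 \ddim\qA\le\ddim\qH+1,
\]
so $\ddim\qA\le2$ for \bac and piecewise \bac rings. He obtained the bound $1$ when $\qH$ is of Dynkin type \cite[Cor.\,4.3]{Dr}. His proof adds dimensions along a semi-orthogonal decomposition. Estimates of this kind can sometimes be improved, as was recently done in \cite{KP} for gluings of derived categories of curves.

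Here we show that the bound $2$ can be lowered to $1$, whereas the displayed inequality is sharp for every value of $\ddim\qH$. All pairs are supposed left noetherian. In Section~1 we prove the opposite inequality $\ddim\qH\le\ddim\qA$ (Theorem~\ref{t13}), so only two values are possible for $\ddim\qA$. In Section~2 we give a condition on $\qH$ under which the additional cone is not needed, and deduce that
\[
 \ddim\qA\le\max(1,\gdim\qH).
\]
In particular, \emph{every \bac ring has derived dimension at most $1$} (Theorem~\ref{t23}). Since a derived equivalence does not preserve simple modules, the piecewise case needs another argument, which is given in Section~3. We prove that, for a triangular Artin algebra $\qH$, the last bound holds with the global dimension of any algebra derived equivalent to $\qH$ (Theorem~\ref{t32}). Then we show that \emph{piecewise \bac algebras and orders have derived dimension at most $1$} (Theorem~\ref{t33}).

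These results suggest that $\ddim\qA=\ddim\qH$ whenever $\ddim\qH\ge1$. This is false. In Section~4 we estimate the derived dimensions of some rings of triangular matrices. In Section~5 we use them to construct, \emph{for every $d\ge0$, a \bac pair with $\ddim\qH=d$ and $\ddim\qA=d+1$} (Theorem~\ref{t51}). It consists of finite dimensional algebras if $d\ne1$.

Two questions are not settled here. We do not know whether the last example can be made finite dimensional for $d=1$. In the piecewise case we suppose that $\qH$ is a finite module over a commutative noetherian ring, and we do not know whether this is necessary.

\section{Comparison of derived dimensions}
\label{sec1}

For a left noetherian ring $R$ we write $\cD^b(R)$ for the bounded derived category of finitely generated left $R$-modules. If $G$ is an object of a triangulated category, $\gen G=\gen G_1$ consists of the direct summands of finite direct sums of shifts of $G$. Further, $\gen G_{n+1}$ consists of the direct summands of the objects $X$ that occur in exact triangles $X'\to X\to X''\pto$ with $X'\in\gen G$ and $X''\in\gen G_n$. We set $\gen G_0=0$. The \emph{derived dimension} $\ddim R$ is the least $d$ such that $\cD^b(R)=\gen G_{d+1}$ for some $G$, or $\infty$ if there is no such $d$.

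We use two standard facts \cite{Ro}. If $\Phi:\cD^b(R)\to\cD^b(R')$ is exact and every object of $\cD^b(R')$ is a direct summand of some $\Phi X$, then $\ddim R'\le\ddim R$. If all cohomologies of $X\in\cD^b(R)$ have projective dimension at most $e$, then $X\in\gen R_{e+1}$. By the \emph{cocone} of a morphism we mean its cone shifted by $[-1]$. Cycles, boundaries and cohomologies are denoted by $\rZ^n,\rB^n,\rH^n$.

Throughout the paper a \bac pair $\qH\supseteq\qA$ is \emph{left noetherian}, that is, $\qA$ is left noetherian and $\qH$ is a finitely generated left $\qA$-module. This is the condition under which the Auslander envelope of \cite{Dr} is left noetherian. We set $\gR=\rad\qA=\rad\qH$, $\oA=\qA/\gR$ and $\oH=\qH/\gR$. Complexes over $\qH$ are also regarded as complexes over $\qA$. A complex is called \emph{semisimple} if its terms are finitely generated semisimple modules and its differential is zero. A \emph{minimal} complex is a right bounded complex $P$ of finitely generated projective modules such that $dP\subseteq\gR P$. Every object of $\cD^b(\qA)$ or $\cD^b(\qH)$ is quasi-isomorphic to a minimal complex.

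\begin{lemma}\label{l11}
Let $P$ be a minimal complex over $\qA$ with $\rH^n(P)=0$ for $n\le m$, and let $Q=\qH\otimes_\qA P$.
\begin{enumerate}
\item $Q$ is minimal and $\gR Q=\gR P\subseteq P\subseteq Q$.
\item $\rB^n(Q)=\rB^n(P)=\rZ^n(Q)\cap\gR Q^n$ for $n\le m$.
\item $Q$ is quasi-isomorphic to $\tau_{>m}Q\oplus\Sigma$, where $\Sigma$ is a right bounded semisimple complex.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is evident for free modules, hence for projective ones. If $n\le m$, then $\rB^n(P)=\rZ^n(P)\cap\gR P^n=\rZ^n(Q)\cap\gR Q^n$. This is an $\qH$-submodule, so it coincides with $\rB^n(Q)=\qH\,\rB^n(P)$, which gives (2). Thus $\rH^n(Q)$ embeds into the semisimple module $Q^n/\gR Q^n$ for $n\le m$. Retractions of these embeddings give a chain map $Q\to Q/\gR Q\to\Sigma=\bigoplus_{n\le m}\rH^n(Q)[-n]$. Together with $Q\to\tau_{>m}Q$, it gives the quasi-isomorphism in (3).
\end{proof}

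The next lemma is a form of the gluing from \cite{BD1}.

\begin{lemma}\label{l12}
Every $X\in\cD^b(\qA)$ occurs in an exact triangle $X\to Q\xrightarrow{g}W\pto$, where $Q\in\cD^b(\qH)$, $W\in\gen\oA$, and $g$ factors through a morphism $f:Q\to U$ of $\cD^b(\qH)$ with semisimple $U$.
\end{lemma}
\begin{proof}
Choose $P$ quasi-isomorphic to $X$ and $m$ as in Lemma~\ref{l11}. Replace $X$ by the complex $P^m/\rB^m(P)\to P^{m+1}\to\cdots$, and let $Q$ be the analogous truncation of $\qH\otimes_\qA P$. By Lemma~\ref{l11}, $\gR Q\subseteq X\subseteq Q$. Take $U=Q/\gR Q$ and $W=Q/X$.
\end{proof}

\begin{theorem}\label{t13}
$\ddim\qH\le\ddim\qA\le\ddim\qH+1$.
\end{theorem}
\begin{proof}
The second inequality is Drozd's, and it also follows from Lemma~\ref{l12}. To prove the first one, set $\Phi=\qH\Lt_\qA-$. Its values are right bounded complexes, which need not have bounded cohomology.

First we show that every $N\in\cD^b(\qH)$ is a direct summand of $\Phi X$ for some $X\in\cD^b(\qA)$. Represent $N$ by a minimal complex and choose $m$ such that $\rH^n(N)=0$ for $n\le m$. Add to $N$ a bounded complex $E$ of projective modules with zero differential, concentrated in degrees $\ge m$, so that all terms of degree $\ge m$ become free. The differentials between these terms are matrices over $\gR$. Hence they define a complex $P^m\to P^{m+1}\to\cdots$ of free $\qA$-modules, and $\rB^m(N)$ consists of cycles lying in $\gR P^m$. Continue $P$ to the left by a minimal projective resolution of the $\qA$-module $\rB^m(N)$. Then $P$ is minimal, $\rH^n(P)=0$ for $n<m$, and $\tau_{\ge m}(\qH\otimes_\qA P)\simeq N\oplus E$. By Lemma~\ref{l11}\,(3), we can take $X=P$.

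Now let $\cD^b(\qA)=\gen G_{d+1}$. By Lemma~\ref{l11}\,(3), $\Phi G\simeq G'\oplus\Sigma$, where $G'\in\cD^b(\qH)$ and $\Sigma$ is right bounded semisimple. Set $G''=G'\oplus\oH$. We claim that every morphism $u:Y\to N$, where $Y\in\gen{\Phi G}_n$ and $N\in\cD^b(\qH)$, factors through an object of $\gen{G''}_n$. The argument is dual to the usual one for compact objects \cite{BV}.

The case $n=0$ is trivial. If $n>0$, we may add a direct summand to $Y$ and suppose that there is an exact triangle $Y_1\to Y\to Y_2\pto$, where $Y_1$ is a finite direct sum of shifts of $\Phi G$ and $Y_2\in\gen{\Phi G}_{n-1}$. Write $Y_1=Y'\oplus Y''$, where $Y'\in\gen{G''}$ and $Y''$ lies so far to the left that $\Hom(Y'',N)=0$. Let $N_1\in\cD^b(\qH)$ be the cone of $Y'\to N$. The composition $Y\to N\to N_1$ vanishes on $Y_1$. So it factors through $Y_2$ and, by induction, through some $Z_1\in\gen{G''}_{n-1}$. Therefore $u$ factors through a homotopy pullback $Z$ of $N\to N_1\leftarrow Z_1$. The exact triangle $Y'\to Z\to Z_1\pto$ shows that $Z\in\gen{G''}_n$, as claimed.

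By the first step, every $N\in\cD^b(\qH)$ belongs to $\gen{\Phi G}_{d+1}$. Applying the claim to $1_N$, we get $N\in\gen{G''}_{d+1}$.
\end{proof}

\section{\bac rings}
\label{sec2}

\begin{defin}\label{d21}
Let $d\ge1$. We say that $\qH$ satisfies the condition $(\mathrm E_d)$ if there is $G\in\cD^b(\qH)$ with the following property. For every morphism $f:Q\to U$ of $\cD^b(\qH)$ with semisimple $U$ there is an exact triangle
\[
 F\xrightarrow{\ v\ }Q\to C\pto\quad\text{such that }\ F\in\gen G,\ C\in\gen G_d\ \text{ and }\ fv=0.
\]
\end{defin}

\begin{prop}\label{p22}
If $\qH$ satisfies $(\mathrm E_d)$ with an object $G$, then $\cD^b(\qA)=\gen{G\oplus\oA}_{d+1}$. In particular, $\ddim\qA\le d$.
\end{prop}
\begin{proof}
Given $X$, choose $Q,W,f,g$ as in Lemma~\ref{l12} and then $F,C,v$ as in Definition~\ref{d21}. Let $X'$ be the cocone of the composition $X\to Q\to C$. The octahedron axiom gives an exact triangle $W[-1]\to X'\to F\to W$, whose last morphism is $\pm gv=0$. Hence $X'\simeq F\oplus W[-1]\in\gen{G\oplus\oA}$. It remains to use the triangle $X'\to X\to C\pto$.
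\end{proof}

\begin{theorem}\label{t23}
If $\gdim\qH\le d$, where $d\ge1$, then $\qH$ satisfies $(\mathrm E_d)$ with $G=\qH\oplus\gR\oplus\oH$. Therefore,
\[
 \ddim\qA\le\max(1,\gdim\qH).
\]
If $\qH$ is left hereditary, then $\cD^b(\qA)=\gen{\qH\oplus\oA}_2$. Thus $\ddim\qA\le1$ for every \bac ring $\qA$.
\end{theorem}
\begin{proof}
We may suppose that $Q$ is a bounded minimal complex and $f$ is a chain map. Then $f(\gR Q)=0$. Let $E^n$ be a projective cover of the image of $\rZ^n(Q)$ in $Q^n/\gR Q^n$. It lifts to a map $E^n\to\rZ^n(Q)\subseteq Q^n$, which is injective modulo $\gR$, hence is a split monomorphism into $Q^n$. So
\[
 Q^n=E^n\oplus L^n,\qquad \rZ^n(Q)=E^n\oplus D^n,
\]
where $D^n=\rZ^n(Q)\cap L^n\subseteq\gR L^n$. Choose epimorphisms $P^n\to D^n$ with finitely generated projective $P^n$, almost all of them zero. Regard $E$ and $P$ as complexes with zero differential, and let
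\[
 v:F=\gR E\oplus P\to Q
\]
be the natural chain map. Then $F\in\gen G$, and $fv=0$ because the image of $v$ is in $\gR Q$.

Since $dE=0$ and $dL\subseteq\gR E\oplus L$, the complex $Q/\gR E$ is the direct sum of its subcomplexes $E/\gR E$ and $L\simeq Q/E$. Moreover, $P$ is mapped to the second summand. Hence
\[
 \Cone(v)\simeq E/\gR E\oplus\Cone(E\oplus P\to Q).
\]
The map $E\oplus P\to Q$ is surjective on cohomologies. So the cohomologies of its cone are first syzygies of those of $Q$ and have projective dimension at most $d-1$. Thus this cone is in $\gen\qH_d$, and $\Cone(v)\in\gen G_d$.

The other assertions follow from Proposition~\ref{p22}, since $\oH\in\gen\oA$ over $\qA$, and $\gR\in\gen\qH$ if $\qH$ is left hereditary.
\end{proof}

\begin{exam}\label{x24}
Let $\qH=\mathrm T(2,\aK)$ be the algebra of upper triangular $2\times2$ matrices over a field $\aK$ and $\qA=\aK+\rad\qH\simeq\aK[\varepsilon]/(\varepsilon^2)$. Then $\ddim\qH=0$. The complexes $\qA\xrightarrow{\varepsilon}\cdots\xrightarrow{\varepsilon}\qA$ of all lengths are indecomposable, so $\ddim\qA=1$. Hence the bound $1$ is optimal.
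\end{exam}

\section{Piecewise \bac rings}
\label{sec3}

In this section $\qH$ is an algebra over a commutative noetherian ring $Z$ and is a finitely generated $Z$-module. Let $\La$ be a ring derived equivalent to $\qH$. By \cite{Ri}, $\La=(\End T)^{\mathrm{op}}$ for a tilting complex $T$, so $\La$ is also finite over $Z$. There is an equivalence $\cD^b(\qH)\simeq\cD^b(\La)$, under which the total cohomology of the image of $Q$ is the graded $\La$-module
\[
 h(Q)=\bigoplus\nolimits_i\Hom(T,Q[i]).
\]
In particular, $h(Q)=0$ only if $Q=0$. The modules $h(F)$ with $F\in\gen T$ are just the finitely generated graded projective modules. For such $F$, morphisms $F\to Q$ correspond bijectively to homogeneous homomorphisms $h(F)\to h(Q)$ of degree $0$.

Fix $n$, and let $\cC$ be the bounded derived category of the abelian category of \emph{chains} $Y_0\to Y_1\to\dots\to Y_n$ of finitely generated $\qH$-modules. Set $Y_{n+1}=0$. For $0\le a<b\le n+1$ let $Y_{ab}$ be the cocone of $Y_a\to Y_b$, so that $Y_{a,n+1}=Y_a$. For a module or a complex $Q$, let $Q_{[a,b)}$ be the chain with $Q$ at the places $a,\dots,b-1$, identity maps between them, and zeros elsewhere. The exact functor $Q\mapsto Q_{[a,n+1)}$ is left adjoint to $Y\mapsto Y_a$, and $Q_{[a,b)}=Q_{[a,n+1)}/Q_{[b,n+1)}$. Hence
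\begin{equation}\label{e31}
 \Hom_\cC(Q_{[a,b)},Y)\simeq\Hom_{\cD^b(\qH)}(Q,Y_{ab}).
\end{equation}
Set $\bT=\bigoplus_{a<b}T_{[a,b)}$. The following lemma is an algebraic analogue of the resolutions found by Meyer and Nest in filtrated K-theory over a totally ordered space \cite{MN}; compare also \cite[Lemma 5.6]{El}.

\begin{lemma}\label{l31}
Let $\gdim\La\le d$, where $d\ge1$. Every $Y\in\cC$ occurs in an exact triangle $F\to Y\to C\pto$ such that $F\in\gen\bT$, $C\in\gen\bT_d$ and all maps $h(F_j)\to h(Y_j)$ are surjective.
\end{lemma}
\begin{proof}
By \eqref{e31}, there is a morphism $F\to Y$ with $F\in\gen\bT$ such that all maps $h(F_{ab})\to h(Y_{ab})$ are surjective. Each $F_{ab}$ is in $\gen T$. So, if $C$ is the cone of this morphism, $h(C_{ab})$ is a shifted first syzygy of $h(Y_{ab})$. Repeating this step $d$ times, we see that it is enough to prove that $Y\in\gen\bT$ if all $h(Y_{ab})$ are projective.

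In this case set $M_j=h(Y_j)$. The long exact sequence of the triangle $Y_{ab}\to Y_a\to Y_b\pto$ is a bounded exact complex of projective $\La$-modules, so it splits. Thus the image of every map $M_a\to M_b$ is a direct summand of $M_b$. Let $M'$ be the subchain of $M$ formed by the images of $M_0$. Its terms are projective and its maps are surjective, so it is a direct sum of chains $P_{[0,b)}$ with projective $P$. Now $\Hom(M,P_{[0,b)})=\Hom(M_{b-1},P)$, and $M'_{b-1}$ is a direct summand of $M_{b-1}$. Hence the identity of $M'$ extends to $M$, and $M=M'\oplus M''$. The chain $M''$ has the same properties and $M''_0=0$. By induction on the length, $M$ is a direct sum of chains $P_{[a,b)}$ with graded projective $P$.

For each of these summands $P$ lies in the kernel of $M_a\to M_b$, so its embedding lifts to $h(Y_{ab})$. Write $P=h(E)$ with $E\in\gen T$. By \eqref{e31}, we get a morphism $E_{[a,b)}\to Y$ that induces the embedding $P_{[a,b)}\to M$. The sum of these morphisms is bijective under $h$ at every place, hence is an isomorphism in $\cC$.
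\end{proof}

An Artin algebra is called \emph{triangular} if its $\Ext^1$-quiver has no oriented cycles. Then it has finite global dimension, and its simple modules $S_1,\dots,S_n$ can be numbered so that $\Ext^m(S_i,S_j)=0$ for $m>0$ and $i\ge j$.

\begin{theorem}\label{t32}
Let $\qH$ be a triangular Artin algebra derived equivalent to $\La$. If $\gdim\La\le d$, where $d\ge1$, then $\qH$ satisfies $(\mathrm E_d)$. Therefore,
\[
 \ddim\qA\le\max(1,\gdim\La).
\]
\end{theorem}
\begin{proof}
Number the simple modules as above, and let $\oH_j$ be the simple component of $\oH$ corresponding to $S_j$. Minimal projective resolutions show that
\begin{equation}\label{e32}
 \Tor^\qH_m(\oH_j,S_i)=0\quad\text{for } m>0,\ i\ge j.
\end{equation}
Identify $\cC$ with the homotopy category of bounded complexes of projective chains. For such a complex $Y$ set
\[
 W(Y)=\bigoplus_{j=1}^n\oH_j\otimes_\qH Y_j.
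\]
The compositions $Y_0\to Y_j\to\oH_j\otimes_\qH Y_j$ define a chain map $Y_0\to W(Y)$. Let $K(Y)$ be its cocone. We obtain exact functors $K,W:\cC\to\cD^b(\qH)$ and a functorial exact triangle
\begin{equation}\label{e33}
 K(Y)\to Y_0\to W(Y)\to K(Y)[1].
\end{equation}
We verify $(\mathrm E_d)$ for $G=K(\bT)\oplus\oH$.

Represent $f:Q\to U$ by a chain map. Write $U=U_1\oplus\dots\oplus U_n$, where $U_j$ is a sum of shifts of $S_j$. Consider the chain $Y$ with
\[
 Y_0=Q,\qquad Y_j=U_j\oplus\dots\oplus U_n\quad(1\le j\le n),
\]
whose first map is $f$ and whose other maps are the projections. By \eqref{e32}, $\oH_j\Lt_\qH Y_j\simeq U_j$. Hence $W(Y)\simeq U$, and the morphism $Y_0\to W(Y)$ is identified with $f$.

Take a triangle $F\to Y\to C\pto$ as in Lemma~\ref{l31}. The composition $F_j\to Y_j\to U_j$ is surjective under $h$. It factors through the morphism $w_j:\oH_j\otimes_\qH F_j\to U_j$ of complexes over the semisimple ring $\oH_j$. If $w_j$ were not a split epimorphism, its composition with the projection onto some nonzero direct summand $U'$ of $U_j$ would vanish. Then $h(U')=0$, which is impossible. So $W(F)\to W(Y)$ is a split epimorphism, and $W(Y)\to W(C)$ is zero. As \eqref{e33} is functorial, the composition
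\[
 \delta:U\simeq W(Y)\to K(Y)[1]\to K(C)[1]
\]
is zero too.

Let $v$ be the composition $K(F)\to K(Y)\to Q$. Then $fv=0$ and $K(F)\in\gen G$. The octahedron axiom gives an exact triangle
\[
 K(C)\to\Cone(v)\to U\xrightarrow{\ \delta\ }K(C)[1].
\]
Therefore $\Cone(v)\simeq K(C)\oplus U\in\gen G_d$.
\end{proof}

\begin{theorem}\label{t33}
Let $\qH\supseteq\qA$ be a \bac pair, where $\qH$ is an algebra finite over a commutative noetherian ring and is derived equivalent to a left hereditary ring $\La$. Then $\ddim\qA\le1$. In particular, this holds for all piecewise \bac algebras and orders.
\end{theorem}
\begin{proof}
We verify $(\mathrm E_1)$. The ring $\La$ is noetherian and hereditary on both sides. By a theorem of Chatters \cite{Ch}, such a ring is a finite direct product of artinian rings and prime rings. The category $\cD^b(\qH)$, hence also the ring $\qH$, decomposes accordingly, and $(\mathrm E_1)$ is preserved by finite direct products. So there are two cases.

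\emph{Let $\La$ be artinian.} Then it is of finite length over $Z$. So is $\qH=\Hom(\qH,\qH)$, since $\qH$ belongs to the thick subcategory generated by $T$. Thus $\qH$ is an Artin algebra. By Theorem~\ref{t32}, we only need the known fact that $\qH$ is triangular, whose proof we recall. Every simple $\qH$-module $S$ corresponds to a shifted $\La$-module $M_S[n_S]$, and $\Ext^m_\qH(S,S')\ne0$ implies $n_{S'}\le n_S-m+1$. Hence $n_S$ is constant along an oriented cycle of the $\Ext^1$-quiver, and $\Ext^2_\qH$ vanishes between the simple modules of this cycle. The modules having only these composition factors are the modules over a quotient algebra $\qH'$. For them $\Ext^1_{\qH'}=\Ext^1_\qH$, and therefore $\Ext^2_{\qH'}$ embeds into $\Ext^2_\qH$. So $\qH'$ is a hereditary Artin algebra with an oriented cycle, which is impossible.

\emph{Let $\La$ be prime and not artinian.} The module $h(\oH)$ is of finite length over $Z$, so its annihilator $\mathfrak a\subseteq\La$ is nonzero. By a theorem of Eisenbud and Griffith \cite{EG}, a quotient of a hereditary noetherian prime ring by a nonzero ideal is artinian serial. Hence $\La/\mathfrak a$ has finitely many indecomposable modules. Let $G\in\cD^b(\qH)$ correspond to the direct sum of these modules and $\La$.

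Given $f:Q\to U$, choose $v:F\to Q$ with $F\in\gen T$ such that the image of $h(v)$ is $\Ker h(f)$. Then $fv=0$. The module $h(\Cone(v))$ has a submodule isomorphic to the image of $h(f)$, and this image is annihilated by $\mathfrak a$. The quotient by this submodule embeds into $h(F[1])$, so it is projective. Since a complex over $\La$ is isomorphic in $\cD^b(\La)$ to the sum of its shifted cohomologies, $\Cone(v)\in\gen G$.
\end{proof}

A finite dimensional algebra over an algebraically closed field has derived dimension $0$ exactly when it is piecewise hereditary of Dynkin type \cite{CYZ}. So the restriction on the type of $\qH$ can be removed from \cite[Cor.\,4.3]{Dr}.

\begin{corol}\label{c34}
A piecewise \bac algebra over an algebraically closed field either is piecewise hereditary of Dynkin type or has derived dimension exactly $1$.
\end{corol}

\section{Rings of triangular matrices}
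\label{sec4}

From now on $\aK$ is an arbitrary field. In this section all algebras are left noetherian $\aK$-algebras of finite left global dimension, and $\La$ is finite dimensional. We call a functor $R\Md\to R'\Md$ \emph{admissible} if it has the form $\Hom_R(Y,-)$, where $Y$ is an $R$-$R'$-bimodule that is finitely generated and projective over $R$. This is so if its value on $N$ is a fixed finite direct sum of spaces $eN$, for idempotents $e\in R$, on which $R'$ acts by fixed matrices over $R$.

For an admissible functor $\Psi=\Hom_R(Y,-):R\Md\to\La\Md$ set
\[
 \La[\Psi]=\begin{pmatrix}R&Y\\0&\La\end{pmatrix}.
\]
This algebra is again left noetherian and of finite left global dimension. Its modules are the triples $(C,N,\phi)$, where $C$ is a $\La$-module, $N$ is an $R$-module and $\phi:C\to\Psi N$ is a homomorphism. We omit $\phi$ when it is evident. If $R=\aK$ and $\Psi=X\otimes_\aK-$ for a finite dimensional $\La$-module $X$, we write $\La[X]$. It is the one-point coextension of $\La$ by $X$.

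\begin{lemma}\label{l41}
If an admissible functor $J:R'\Md\to R\Md$ induces isomorphisms of all groups $\Ext^m$ $(m\ge0)$, then $\ddim\La[\Psi J]\le\ddim\La[\Psi]$.
\end{lemma}
\begin{proof}
Set $\Ga=\La[\Psi]$ and $\Ga'=\La[\Psi J]$. The exact functors $(C,N)\mapsto C$ and $(C,N)\mapsto N$ on $\Ga\Md$ have exact right adjoints $C\mapsto(C,0)$ and $N\mapsto(\Psi N,N)$. Hence the exact sequence
\[
 0\to(C',N')\to(C',0)\oplus(\Psi N',N')\to(\Psi N',0)\to0
\]
shows that $\RHom_\Ga((C,N),(C',N'))$ is the cocone of
\[
 \RHom_\La(C,C')\oplus\RHom_R(N,N')\to\RHom_\La(C,\Psi N').
\]
The same holds for $\Ga'$. So the functor $\tilde J:(C,N)\mapsto(C,JN)$ is fully faithful on the bounded derived categories of all modules. It is admissible, say $\tilde J=\Hom_{\Ga'}(E,-)$, and it follows that $E\Lt_\Ga\tilde JB\simeq B$ for every $B\in\cD^b(\Ga')$.

The complex $\tilde JB$ is the directed union of its subcomplexes $B_\alpha$ with finitely generated terms. As $B$ is perfect, $\Hom(B,E\Lt_\Ga-)$ commutes with directed unions of complexes. Hence $1_B$ factors through some $E\Lt_\Ga B_\alpha$. Thus every object of $\cD^b(\Ga')$ is a direct summand of a value of the exact functor $E\Lt_\Ga-:\cD^b(\Ga)\to\cD^b(\Ga')$.
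\end{proof}

\begin{prop}\label{p42}
Let $R$ be semiperfect, $S$ be a one-dimensional $R$-module and $X=\Psi S$. The algebra $\qH=\La[\Psi]\times\mathrm T(2,\aK)$ has a subalgebra $\qA$ of codimension $1$ such that $\qH\supseteq\qA$ is a \bac pair and
\[
 \ddim\qH=\ddim\La[\Psi],\qquad\ddim\qA\ge\ddim\La[X].
\]
\end{prop}
\begin{proof}
The equality holds because $\ddim\mathrm T(2,\aK)=0$. Regard $S$ as the $\La[\Psi]$-module $(0,S)$, identify it with $\aK$, and let $\chi:\La[\Psi]\to\aK$ be its character. Embed
\[
 \qA=\begin{pmatrix}\La[\Psi]&S\\0&\aK\end{pmatrix}\ \text{ into $\qH$ by }\
 \begin{pmatrix}a&s\\0&c\end{pmatrix}\mapsto
 \left(a,\begin{pmatrix}\chi(a)&s\\0&c\end{pmatrix}\right).
\]
Both rings are semiperfect and left noetherian, the image has codimension $1$, and $\rad\qA$ is mapped onto $\rad\qH$. So we have a \bac pair.

Let $R^+=\left(\begin{smallmatrix}R&S\\0&\aK\end{smallmatrix}\right)$. Its modules are the triples $(N,W,\psi)$, where $W$ is a vector space and $\psi:S\otimes W\to N$ is a homomorphism of $R$-modules. Then $\qA\simeq\La[\Psi^+]$, where $\Psi^+(N,W,\psi)=\Psi N$. The admissible functor $J:\aK\Md\to R^+\Md$, $W\mapsto(S\otimes W,W,1)$, is fully faithful and has projective values. Since $\Psi^+J=X\otimes_\aK-$, Lemma~\ref{l41} gives the inequality.
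\end{proof}

The next result bounds $\ddim\La[\Psi]$ by $d$ in some cases where the global dimension of $\La[\Psi]$ is $d+1$.

\begin{prop}\label{p43}
Let $R$ be finite dimensional, $d\ge1$, and suppose that
\begin{enumerate}
\item $\gdim\La\le d$ and $\gdim R\le d$;
\item $Y$ is a faithful $\La$-module;
\item the maps $\Ext^d_R(S,S')\to\Ext^d_\La(\Psi S,\Psi S')$ are surjective for all simple $R$-modules $S,S'$.
\end{enumerate}
Then $\ddim\La[\Psi]\le d$.
\end{prop}
\begin{proof}
All modules in this proof are finite dimensional. By (1), both sides of (3) are right exact in each argument. So, by induction on the length, (3) holds for all $R$-modules. By the same right exactness, the composition
\begin{equation}\label{e41}
 \Ext^d_R(N,N')\to\Ext^d_\La(\Psi N,\Psi N')\to\Ext^d_\La(I,\Psi N')
\end{equation}
is surjective for every submodule $I\subseteq\Psi N$.

For a bounded complex of triples $B=(C,N,\phi)$ denote by $c(B)$, $n(B)$ and $z(B)$ the total cohomologies of $C$, of $N$ and of the cocone of $\phi$. They form a long exact sequence
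\begin{equation}\label{e42}
 \cdots\to z(B)\to c(B)\to\Psi n(B)\to\cdots.
\end{equation}
Let $i(B)$ be the image of $c(B)\to\Psi n(B)$. Consider the modules
\[
 G_1=(0,R),\quad G_2=(\La,Y),\quad G_3=(\La,0),\quad G=G_1\oplus G_2\oplus G_3.
\]
The structure map of $G_2$ is the natural map $\La\to\Psi Y=\End_RY$, which is injective by (2). The modules $G_1,G_2$ are projective, and $0\to(0,Y)\to G_2\to G_3\to0$ is a projective resolution. Hence $\bigoplus_m\Hom(G_j,B[m])$ equals $n(B)$, $c(B)$, $z(B)$ for $j=1,2,3$, respectively. If $B\in\gen G$, then $n(B),c(B),i(B)$ are projective, and
\begin{equation}\label{e43}
 \Hom_R(n(B),N')\to\Hom_\La(i(B),\Psi N')\ \text{ is surjective for all } N'.
\end{equation}
Indeed, $i(G_1)=i(G_3)=0$, while $i(G_2)\simeq\La$ and for $G_2$ the map in \eqref{e43} is bijective.

Let $B_0\in\cD^b(\La[\Psi])$. Construct exact triangles $B_{j+1}\to F_j\to B_j\pto$ for $0\le j<d$, where $F_j\in\gen G$ and $F_j\to B_j$ is surjective under $n$, $c$ and $z$. It is enough to prove that $B_d\in\gen G$. The sequences \eqref{e42} for $B_{j+1},F_j,B_j$ form a short exact sequence of acyclic complexes, so the images of their differentials also form short exact sequences. Thus, for each of the functors $p=n,c,i$, the sequence
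\[
 0\to p(B_d)\to p(F_{d-1})\to\dots\to p(F_0)\to p(B_0)\to0
\]
is exact. By (1), the modules $n(B_d),c(B_d),i(B_d)$ are projective. The inclusions $i\subseteq\Psi n$ give a commutative diagram with exact columns
\[
\xymatrix@R=1.2em{
 \Hom_R(n(F_{d-1}),N')\ar[r]\ar[d]&\Hom_\La(i(F_{d-1}),\Psi N')\ar[d]\\
 \Hom_R(n(B_d),N')\ar[r]\ar@{->>}[d]&\Hom_\La(i(B_d),\Psi N')\ar@{->>}[d]\\
 \Ext^d_R(n(B_0),N')\ar[r]&\Ext^d_\La(i(B_0),\Psi N').}
\]
The top arrow is surjective by \eqref{e43} and the bottom one by \eqref{e41}. Hence so is the middle one. Taking $N'=Y\otimes_\La i(B_d)$, we see that $Y\otimes_\La i(B_d)\to n(B_d)$ is a split monomorphism.

Now let $(C,N,\phi)$ be a cohomology module of $B_d$ and $I$ be the image of $\phi$. We have shown that $C\simeq\Ker\phi\oplus I$ and $N\simeq(Y\otimes_\La I)\oplus N''$, where all summands are projective. So
\[
 (C,N,\phi)\simeq(\Ker\phi,0)\oplus(I,Y\otimes_\La I)\oplus(0,N'')
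\]
is a direct summand of a multiple of $G$. In particular, all cohomologies of $B_d$ have projective dimension at most $1$. Therefore $B_d$ is isomorphic to the sum of its shifted cohomologies and belongs to $\gen G$.
\end{proof}

\section{Pairs with different derived dimensions}
\label{sec5}

We need the following results on projective spaces. By Beilinson \cite{Be}, $\cD^b(\mathrm{coh}\,\mathbb P^m)$ is equivalent to the bounded derived category of finite dimensional graded modules concentrated in degrees $0,\dots,m$ over the polynomial algebra in $m+1$ variables. The same is true for the exterior algebra in $m+1$ variables. By Rouquier \cite[Prop.\,7.16]{Ro}, the dimension of $\cD^b(\mathrm{coh}\,\mathbb P^m)$ is at least $m$.

\begin{theorem}\label{t51}
For every field $\aK$ and every $d\ge0$ there is a \bac pair of $\aK$-algebras $\qH\supseteq\qA$ such that
\[
 \ddim\qH=d\quad\text{and}\quad\ddim\qA=d+1.
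\]
If $d\ne1$, these algebras can be chosen finite dimensional.
\end{theorem}
\begin{proof}
For $d=0$ see Example~\ref{x24}. For $d\ge1$ we construct $\La,R,\Psi,S$ as in Proposition~\ref{p42} such that
\[
 \ddim\La[\Psi]\le d\quad\text{and}\quad\cD^b(\La[\Psi S])\simeq\cD^b(\mathrm{coh}\,\mathbb P^{d+1}).
\]
Then $\ddim\qH\le d$ and $\ddim\qA\ge d+1$, and both are equalities by Theorem~\ref{t13}.

\medskip
\emph{The case $d\ge2$.} Let $V$ be a vector space of dimension $d+2$. Let $\La$ be the basic algebra whose modules are the graded $\Sym V$-modules concentrated in degrees $0,\dots,d$, and $L_i$ be its simple module of degree $i$. The Koszul complex shows that $\Ext^m_\La(L_i,L_j)=0$ unless $m=j-i$, so $\gdim\La\le d$. It also shows that $\Ext^d_\La(L_0,L_d)$ is spanned by products of elements of the spaces $\Ext^1_\La(L_i,L_{i+1})\simeq V^*$.

Let $X$ be the $\La$-module with $X_i=(\Sym^{d+1-i}V)^*$ for $0\le i\le d$, the action being transposed to multiplication. It is faithful. Giving a homomorphism $C\to X\otimes W$ is the same as extending $C$ to a graded $\Sym V$-module with the component $W$ in degree $d+1$. Hence $\cD^b(\La[X])\simeq\cD^b(\mathrm{coh}\,\mathbb P^{d+1})$.

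We define $R$ by describing its modules. Given vector spaces $N_0,\dots,N_{d-1}$, set
\[
 N'_0=X_0\otimes N_0,\qquad N'_i=N_i\ \ (0<i<d),\qquad N'_d=X_d\otimes N_0.
\]
An $R$-module $N$ consists of the spaces $N_i$ and of linear maps $V\otimes N'_i\to N'_{i+1}$ $(0\le i<d)$ such that the product of any two elements of $V$ acts on $N'=\bigoplus_iN'_i$ as zero. After a choice of bases, $R$ is given by a quiver with vertices $i\in\mathbb Z/d$ and several arrows $i\to i+1$ for each $i$. The relations are all paths of length $2$ whose middle vertex is not $0$. As $d\ge2$, all paths of length $3$ vanish, so $R$ is finite dimensional. Let $S_i$ be its simple modules and $P_i$ their projective covers. Then $\rad P_{d-1}$ is a multiple of $P_0$, and $\rad P_i$ is a multiple of $S_{i+1}$ for $0\le i<d-1$. Hence $\gdim R=d$.

Define $\Psi N$ by gluing $X\otimes N_0$ and $N'$ along their components of degrees $0$ and $d$:
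\[
 (\Psi N)_i=\begin{cases}X_i\otimes N_0&\text{if } i=0\text{ or }i=d,\\
 (X_i\otimes N_0)\oplus N_i&\text{if } 0<i<d.\end{cases}
\]
An element of $V$ acts as the sum of its actions on $X\otimes N_0$ and on $N'$, each extended by zero. Mixed products of these two actions vanish, since the two parts are complementary in the degrees $0<i<d$. So $\Psi N$ is a $\La$-module. The functor $\Psi$ is admissible, $\Psi S_0=X$, and $\Psi S_i=L_i$ for $0<i<d$. We take $S=S_0$.

It remains to check the conditions of Proposition~\ref{p43}. We have seen that (1) holds, and (2) holds because $X=\Hom_R(Y,S_0)$ is faithful. If $0<i<d$, both the projective and the injective dimensions of $L_i$ are less than $d$. So in (3) we only have to consider the map $\Ext^d_R(S_0,S_0)\to\Ext^d_\La(X,X)$. The submodule $\bigoplus_{i>0}X_i$ has projective dimension less than $d$, and $X/X_d$ has injective dimension less than $d$. Hence $\Ext^d_\La(X,X)$ is spanned by the compositions
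\[
 X\xrightarrow{\,p\,}L_0\xrightarrow{\xi_1}L_1[1]\xrightarrow{\xi_2}\cdots
 \xrightarrow{\xi_d}L_d[d]\xrightarrow{\,x\,}X[d],
\]
where $p\in X_0^*$, $x\in X_d$ and $\xi_j\in V^*$. Consider the linear maps
\[
 \xi_1\otimes p:V\otimes X_0\to\aK,\qquad \xi_j:V\to\aK\ \ (1<j<d),\qquad x\xi_d:V\to X_d.
\]
They define two-dimensional $R$-modules, that is, classes in $\Ext^1_R(S_0,S_1)$, $\Ext^1_R(S_{j-1},S_j)$ and $\Ext^1_R(S_{d-1},S_0)$, respectively. By construction, $\Psi$ takes these classes to $\xi_1p$, $\xi_j$ and $x\xi_d$. Since $\Psi$ preserves Yoneda products, (3) holds. Thus $\ddim\La[\Psi]\le d$.

\medskip
\emph{The case $d=1$.} Let $\La$ be the path algebra of the quiver with three arrows $x_1,x_2,x_3:0\to1$. Let $R_1$ be the path algebra of the hexagon with vertices $u_i,w_i$ $(i=1,2,3)$ and arrows $a_{ij}:u_i\to w_j$ $(i\ne j)$. Define an admissible functor $\Psi_1:R_1\Md\to\La\Md$ by
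\[
 (\Psi_1N)_0=\bigoplus\nolimits_iN_{u_i},\qquad(\Psi_1N)_1=\bigoplus\nolimits_jN_{w_j},
\]
where $x_l$ acts as $a_{ij}+a_{ji}$ for $\{i,j,l\}=\{1,2,3\}$.

Every $\La[\Psi_1]$-module $(C,N)$ has a functorial submodule $C_1\to\bigoplus_jN_{w_j}$ with the quotient $C_0\to\bigoplus_iN_{u_i}$. Each of them is a representation of a quiver of type $D_4$, all other arrows acting as zero. So every complex is an extension of two complexes of such representations. A Dynkin quiver has derived dimension $0$, whence $\ddim\La[\Psi_1]\le1$. This use of Dynkin blocks is as in \cite[Lemma 5.6]{El}.

Let $R=\aK[t]_{(t)}$ be the local ring of the affine line at $0$, and $S=R/(t)$. Denote by $\epsilon_{ijl}$ the sign of the permutation $(i,j,l)$, or $0$ if two indices coincide. For an $R$-module $N$ let $JN$ be the representation of the hexagon with $N$ at every vertex, in which $a_{12}$ acts as $1+t$ and every other arrow $a_{ij}$ acts as $\epsilon_{ijl}$, where $\{i,j,l\}=\{1,2,3\}$. The functor $J$ is admissible and fully faithful.

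A representation in which the five arrows other than $a_{12}$ are invertible is given, up to isomorphism, by the same formulas for some $\aK[t]$-module $N$. It is in the essential image of $J$ if and only if all polynomials with nonzero constant term act invertibly on $N$. These conditions are stable under extensions. As $R$ and $R_1$ are hereditary, $J$ induces isomorphisms of all groups $\Ext^m$. Set $\Psi=\Psi_1J$. By Lemma~\ref{l41}, $\ddim\La[\Psi]\le1$.

Finally, a $\La[\Psi S]$-module is given by linear maps $x_l:C_0\to C_1$, $y_j:C_1\to W$ and $z_i:C_0\to W$ such that $y_jx_l=\sum_i\epsilon_{ijl}z_i$. Eliminating the maps $z_i$, we are left with the relations $y_jx_j=0$ and $y_jx_l+y_lx_j=0$. They define the graded modules concentrated in degrees $0,1,2$ over the exterior algebra in three variables. Hence $\cD^b(\La[\Psi S])\simeq\cD^b(\mathrm{coh}\,\mathbb P^2)$.
\end{proof}

\end{document}
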